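\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{conj}{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defiint}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}

\title{A note on entire curves and bounded plurisubharmonic functions on coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucksom and Diverio proved that a compact K\"ahler manifold whose universal cover carries a bounded plurisubharmonic function, strictly plurisubharmonic at one point, is of general type, and that its entire curves avoid a non-empty open set. We show that it is enough for the function to have non-zero Monge--Amp\`ere measure, and that all entire curves then lie in a pluripolar set. A surface of this kind has finitely many rational curves. We also prove that a Galois cover of a compact complex manifold is Stein as soon as bounded holomorphic functions separate its points locally.
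\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An entire curve in a complex manifold $X$ is a non-constant holomorphic map $\C\to X$. Positivity of the canonical bundle is expected to confine all such curves to a small set.

\begin{conj}[Green--Griffiths--Lang, \cite{GG80,Lan86}]
A projective manifold of general type has a proper Zariski closed subset containing all its entire curves.
\end{conj}

Boucksom and Diverio \cite{BD21} studied the relation between these two properties for a compact K\"ahler manifold $X$ whose universal cover $\tilde X$ carries a bounded plurisubharmonic (psh) function $\f$. If $\f$ is strictly psh everywhere, they call $\tilde X$ \emph{of bounded type}, and prove that $X$ is hyperbolic, has large fundamental group and ample canonical bundle, and that all its subvarieties are of general type \cite[Theorem A]{BD21}. If $\f$ is strictly psh at one point, they prove that $X$ is of general type, and that entire curves and subvarieties not of general type lie in a closed set $\Sigma\neq X$ \cite[Theorem B]{BD21}. Here $\Sigma$ is the image of the set of points at which no bounded psh function is strictly psh. Their proof gives no bound on its size, and they leave open whether it can be chosen Zariski closed. They also point out that the Shafarevich conjecture predicts that $\tilde X$ is Stein when it is of bounded type.

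The implication from hyperbolicity to positivity has since been established in general. According to recent preprints, a compact hyperbolic manifold has ample canonical bundle (\cite{OAI1} in the K\"ahler case, \cite{QT26} in general), and its subvarieties are of general type \cite{QT26}; see \cite{QT26,Zha26} for versions in which hyperbolicity is only assumed generically. These results do not bear on the size of the set swept out by entire curves. The above conjecture is known for weakly K\"ahler hyperbolic manifolds \cite{BDET}, and under assumptions on linear representations of $\pi_1(X)$ (see \cite{Den}). Neither kind of assumption is made here. As for the Shafarevich conjecture, a counterexample with large fundamental group is given in \cite{OAI2}.

\medskip

In this note we replace $\Sigma$ with a subset that we can prove to be small. It is defined by a pointwise form of strict plurisubharmonicity.

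\begin{defiint}
A psh function $u$ on a complex manifold $M$ is \emph{finely strict} at $x$ if there is a strictly psh function $v$ near $x$ with $v\le u$ and $v(x)=u(x)$. The \emph{fine core} $P(M)$ is the set of points at which no bounded psh function on $M$ is finely strict.
\end{defiint}

\begin{thmA}
Let $X$ be a compact K\"ahler manifold of dimension $n$. Assume that some \'etale cover of $X$ carries a bounded psh function $\f$ with $(dd^c\f)^n\neq0$, and let $P\subset X$ be the image of the fine core of the universal cover. Then:
\begin{itemize}
\item[(i)] $X$ is projective and of general type;
\item[(ii)] $P$ is pluripolar;
\item[(iii)] every entire curve in $X$ is contained in $P$;
\item[(iv)] every subvariety not contained in $P$ is of general type, and the fundamental group of its desingularization has infinite image in $\pi_1(X)$;
\item[(v)] if $P$ is empty, then $X$ is Kobayashi hyperbolic and $K_X$ is ample.
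\end{itemize}
\end{thmA}

A function that is strictly psh near $x$ is finely strict at $x$. Hence $P\subset\Sigma$, and the case $P=\emptyset$ contains \cite[Theorem A]{BD21}. The main point is (ii), which is new even for smooth $\f$ strictly psh at one point. It shows that no entire curve passes through almost any given point of $X$. More precisely, the union of all entire curves has Hausdorff dimension at most $2n-2$, which is the bound predicted by the conjecture.

The set $\Sigma$ is a variant of the core of Harz--Shcherbina--Tomassini \cite{HST17}, which need not be pluripolar for unbounded pseudoconvex domains \cite{Slo21}. The closest precedent for (ii) that we know is the theorem of B\l ocki--Zwonek \cite{BZ} that the Azukawa metric of a pseudoconvex domain in $\C^n$ is logarithmically psh. Our argument is different, and consists in comparing Monge--Amp\`ere masses of extremal functions.

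\medskip

For surfaces we obtain an algebraic conclusion. If $C\subset X$ is an irreducible curve, let $k(C)\le\infty$ be the order of the image in $\pi_1(X)$ of the fundamental group of its normalization.

\begin{thmB}
Let $X$ be as in Theorem A, with $n=2$. Then $\sum_C 1/k(C)<\infty$, the sum being over all irreducible curves of $X$. In particular, $X$ contains only finitely many rational curves.
\end{thmB}

In contrast with Bogomolov's finiteness theorem \cite{Bog77}, nothing is assumed on Chern numbers. The proof constructs a negative psh function on $\tilde X$ that is strictly psh on a prescribed compact set, by adapting the method of Chiose \cite{Chi16} and Popovici \cite{Pop16} for the mass concentration theorem of Demailly--P\u{a}un \cite{DP04}. Each curve $C$ then contributes a definite multiple of $1/k(C)$ to the mass of this function.

\medskip

Our last result concerns the Stein property. We say that bounded holomorphic functions \emph{separate points locally} on $M$ if each $x\in M$ is isolated in the set of points $y$ such that $f(y)=f(x)$ for all bounded holomorphic $f$. Such a manifold is of bounded type.

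\begin{thmC}
Let $\tilde X\to X$ be a Galois \'etale cover of a compact complex manifold, not assumed K\"ahler. If bounded holomorphic functions separate points locally on $\tilde X$, then $\tilde X$ is Stein, and carries a continuous negative psh function tending to $0$ at infinity.
\end{thmC}

This extends Siegel's theorem \cite{Sie50} on bounded domains with a compact quotient. It applies to the universal cover of any compact $C$-hyperbolic manifold in the sense of Kobayashi \cite[Ch.~IX, \S3]{Kob70}. Montel's theorem is used as in the classical proof that Carath\'eodory complete manifolds are holomorphically convex, but here the Carath\'eodory pseudodistance need not be complete, or even a distance.

\medskip

These results do not fully settle the two questions left by \cite{BD21}. We do not prove that $P$ lies in a proper Zariski closed subset, so the conjecture remains open for the manifolds of Theorem A. Nor do we prove that every Galois cover of bounded type is Stein. Also, we make no claim on the Kobayashi pseudodistance outside $P$, whereas \cite{BD21} shows that $X$ is hyperbolic modulo the larger set $\Sigma$.

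\section{The fine core and the Bergman metric}

Manifolds are connected, manifolds and subvarieties have positive dimension, and $dd^c=\frac i\pi\partial\dbar$. Pluripolar means locally pluripolar. We use the following facts from Bedford--Taylor theory \cite{BT82}. The Monge--Amp\`ere operator on bounded psh functions is continuous along monotone sequences, puts no mass on pluripolar sets, and satisfies the comparison principle. The upper envelope of a locally bounded family of psh functions agrees with its usc regularization outside a pluripolar set. A non-pluripolar Borel set contains a non-pluripolar compact set.

Let $u$ be a bounded psh function on an $n$-dimensional manifold $M$. A \emph{bump} of $u$ is a bounded strictly psh function $v$ on a coordinate ball $B\Subset M$ such that $v\le u$ outside a compact subset of $B$, and $\{v>u\}\neq\emptyset$. We denote by $u\vee v$ the function equal to $\max(u,v)$ on $B$ and to $u$ elsewhere. It is bounded and psh on $M$. The set $\{v>u\}$ has positive Lebesgue measure, because an inequality between psh functions that holds almost everywhere holds everywhere.

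\begin{lem}\label{lem:bump}
\begin{itemize}
\item[(a)] $M\setminus P(M)$ is the union of the sets $\{v>u\}$, where $u$ ranges over the bounded psh functions on $M$ and $v$ over the bumps of $u$.
\item[(b)] A bounded psh function $u$ has a bump if and only if $(dd^cu)^n\neq0$. For every bump $v$ we have $\int_{\{v>u\}}(dd^cu)^n>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $u\vee v$ is finely strict at each point of $\{v>u\}$. Conversely, let $v_0\le u$ be strictly psh near $x$, with $v_0(x)=u(x)$. Choose coordinates centered at $x$ such that $v_0-2c|z|^2$ is psh on $B=\{|z|<1\}$ for some $c>0$. Replacing $v_0$ with $\max(v_0,2c|z|^2-A)$ for $A\gg1$, we may assume that it is bounded. Then $v=v_0+c(\frac12-|z|^2)$ is a bump with $v(x)>u(x)$.

(b) If $v$ is a bump, the comparison principle gives
$$
\int_{\{v>u\}}(dd^cu)^n\ge\int_{\{v>u\}}(dd^cv)^n>0.
$$
Conversely, suppose that $(dd^cu)^n$ charges a ball $B'$ relatively compact in a coordinate ball $B=\{|z|<1\}$. By balayage \cite[\S9]{BT82}, there is a bounded psh function $\hat u\ge u$ on $B$, equal to $u$ outside $B'$, with $(dd^c\hat u)^n=0$ on $B'$. Thus $\hat u\neq u$, and $\hat u+c(|z|^2-1)$ is a bump for small $c>0$.
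\end{proof}

In particular, $P(M)\ne M$ if and only if $M$ carries a bounded psh function with non-zero Monge--Amp\`ere measure.

\begin{lem}\label{lem:maps}
Let $g\colon Z\to M$ be a holomorphic map of manifolds with $g(Z)\not\subset P(M)$.
\begin{itemize}
\item[(a)] If $g$ is non-constant, then $Z$ carries a non-constant bounded psh function.
\item[(b)] If $g$ is generically an immersion, then $P(Z)\neq Z$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $u$ and a bump $v$ such that $W=\{v\circ g>u\circ g\}$ is non-empty. As above, $W$ has positive measure. Set $w=(u\vee v)\circ g$. Near any $y\in W$ we have $v\circ g\le w$, with equality at $y$. If $w$ is constant, then $v\circ g$ has a local maximum at $y$, so it is constant near $y$. Since $v$ is strictly psh, $g$ is then constant. This proves (a). For (b), choose $y\in W$ at which $g$ is an immersion. Then $w$ is finely strict at $y$.
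\end{proof}

For an $(n,0)$-form $\eta$ we write $|\eta|^2=i^{n^2}\eta\wedge\bar\eta$, and we let $\cH(M)$ be the Bergman space of holomorphic $n$-forms with $\int_M|\eta|^2<\infty$. We use the following case of \cite[Th\'eor\`eme 5.1]{Dem82}. Let $M$ be complete K\"ahler, let $\psi$ be psh on $M$, and let $\Theta$ be the absolutely continuous part of $i\partial\dbar\psi$. Let $\beta$ be a $(0,1)$-form with $i\bar\beta\wedge\beta\le H\Theta$ almost everywhere, and assume that $\beta\wedge\eta$ is $L^2_{\mathrm{loc}}$ and $\dbar$-closed. Then there is an $(n,0)$-form $R$ with
\begin{equation}\label{eq:L2}
\dbar R=\beta\wedge\eta,\qquad \int_M|R|^2e^{-\psi}\le\int_MH|\eta|^2e^{-\psi},
\end{equation}
provided the right-hand side is finite.

The next lemma extends \cite[Lemma 2.2]{BD21}; see also \cite{CZ02,GHH17}. A smooth cut-off function cannot be used, since the weight need not be strictly psh on any open set. We build the cut-off out of psh functions instead, as is customary with Donnelly--Fefferman type estimates (compare \cite{BZ}).

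\begin{lem}\label{lem:jets}
If $M$ is complete K\"ahler and $x\notin P(M)$, then $\cH(M)$ generates $1$-jets at $x$.
\end{lem}

\begin{proof}
By the proof of Lemma~\ref{lem:bump}, there are a bounded psh function $u$ and a bump $v$, on a ball $B$ with coordinates $z$ centered at $x$, such that $v(x)>u(x)$. After applying the same increasing affine function to $u$ and $v$, we may assume $u(x)=0$ and $v(x)=3$. Set $u_1=u\vee v$ and $\sigma=u_1-u$. The function $\sigma\ge0$ has compact support in $B$, and lies in $W^{1,2}$.

Let $\chi=\lambda(\sigma)$, where $\lambda\colon\mathbb R\to[0,1]$ is smooth, $\lambda(0)=0$, and $\lambda=1$ on $[1,\infty)$. For $t>0$ consider the bounded psh weight
$$
\psi_t=tu+e^u+e^{u_1},
$$
and let $\Theta_t$ be the absolutely continuous part of $i\partial\dbar\psi_t$. Below, $C$ denotes constants independent of $t$. We have $i\partial\dbar e^u\ge e^u\,i\partial u\wedge\dbar u$, and likewise for $u_1$. Hence
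\begin{equation}\label{eq:chi}
i\partial\chi\wedge\dbar\chi\le C\,\mathbf 1_{B\cap\{\sigma<1\}}\,\Theta_t\quad\text{almost everywhere.}
\end{equation}

The Ohsawa--Takegoshi theorem \cite{OT87}, applied to the point $x\in B$, gives a holomorphic function $f_t$ on $B$ with $f_t(x)=1$ and $\int_B|f_t\,dz|^2e^{-tu_1}\le Ce^{-3t}$, where $dz=dz_1\wedge\dots\wedge dz_n$. Fix $p\in\{1,z_1,\dots,z_n\}$ and set $\eta_t=pf_t\,dz$. Since $u>u_1-1$ on $\{\sigma<1\}$, we get
\begin{equation}\label{eq:small}
\int_{B\cap\{\sigma<1\}}|\eta_t|^2e^{-tu}\le Ce^{-2t}.
\end{equation}
By \eqref{eq:L2}, \eqref{eq:chi} and \eqref{eq:small}, we can solve $\dbar R_t=\dbar(\chi\eta_t)$ on $M$ with $\int_M|R_t|^2e^{-tu}\le Ce^{-2t}$. As $u$ is bounded, $F_t=\chi\eta_t-R_t$ belongs to $\cH(M)$.

On $B$ we have $\eta_t-F_t=(1-\chi)\eta_t+R_t$, and $1-\chi$ vanishes on $\{\sigma\ge1\}$. Thus $\int_B|\eta_t-F_t|^2e^{-tu}\le Ce^{-2t}$. By upper semicontinuity, $u<1$ on a neighbourhood $B'\subset B$ of $x$, so
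$$
\int_{B'}|\eta_t-F_t|^2\le Ce^{-t}.
$$
The $1$-jet of the holomorphic form $\eta_t-F_t$ at $x$ therefore tends to $0$ as $t\to\infty$. For $p=z_j$, the $1$-jet of $\eta_t$ is that of $z_j\,dz$. The image of $\cH(M)$ in the finite-dimensional space of $1$-jets is closed, so it contains the jet of each $z_j\,dz$. Taking $p=1$, we see that it also contains a jet with non-zero value at $x$.
\end{proof}

\section{Monge--Amp\`ere masses on a covering}

Let $M\to X$ be an infinite Galois \'etale cover of a compact complex manifold, with group $\Gamma$. We fix a Hermitian form $\om$ on $X$, and denote its pull-back by the same letter.

\begin{lem}\label{lem:cutoff}
For every $U\Subset M$ and $\e>0$, there is a smooth compactly supported function $\kappa\colon M\to[-1,0]$ with $\kappa=-1$ on $U$ and $dd^c\kappa\ge-\e\om$.
\end{lem}

\begin{proof}
Choose $0\le\xi\in C^\infty_c(M)$ with $\sum_\gamma\xi\circ\gamma^{-1}=1$, and a word length $|\cdot|$ on $\Gamma$. Then $\rho=\sum_\gamma|\gamma|\,\xi\circ\gamma^{-1}$ is an exhaustion function with bounded first and second derivatives. Take $\kappa=\lambda(\rho/R)$ with $R\gg1$, where $\lambda\colon\mathbb R\to[-1,0]$ is smooth, equal to $-1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
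\end{proof}

In the rest of this section we assume that $\om$ is K\"ahler and that $P(M)\neq M$. We can then fix a psh function $\f$ on $M$ and a compact set $K_0$ such that
$$
-2\le\f\le-1,\qquad m:=\int_{K_0}(dd^c\f)^n>0.
$$
We do not know that $M$ is pseudoconvex, so we cannot impose zero boundary values on psh functions. We use $\e\om$-psh functions that vanish at infinity instead. The following estimate is uniform in $\e$.

\begin{lem}\label{lem:mass}
Let $u$ be a bounded $\e\om$-psh function on $M$ tending to $0$ at infinity, and let $\mu$ be a positive measure such that
$$
(\e\om+dd^cu)^n\le\e^n\om^n+\mu\quad\text{on }\{u<0\}.
$$
If $u<-2a$ on $K_0$ for some $a>0$, then $\mu(M)\ge a^nm$.
\end{lem}

\begin{proof}
The set $V=\{u<a\f\}$ contains $K_0$ and is contained in $\{u<-a\}$, hence is relatively compact. The comparison principle holds on $V$. Indeed, its usual proof only requires Stokes' theorem for $\max(u,a\f-s)$, $s>0$, and this function equals $u$ outside a compact set. Therefore
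$$
\int_V\e^n\om^n+a^nm\le\int_V(\e\om+a\,dd^c\f)^n\le\int_V(\e\om+dd^cu)^n\le\int_V\e^n\om^n+\mu(M).\qedhere
$$
\end{proof}

\begin{prop}\label{prop:polar}
The fine core $P(M)$ is pluripolar.
\end{prop}

\begin{proof}
We first show that $K\setminus P(M)$ is non-pluripolar for every non-pluripolar compact set $K\subset M$.

For $\e=1/j$, $j\ge1$, let $h_\e$ be the usc regularization of
$$
\sup\{w:\ w\text{ is $\e\om$-psh on }M,\ w\le0,\ w\le-1\text{ on }K\}.
$$
The function $\kappa$ of Lemma~\ref{lem:cutoff} is a competitor. So $h_\e$ is $\e\om$-psh, takes values in $[-1,0]$, and has compact support. It equals $-1$ on $K$ outside a pluripolar set. The standard balayage argument, which is local (see \cite[\S9]{BT82} and \cite{GZ05}), shows that
$$
\mu_\e:=(\e\om+dd^ch_\e)^n
$$
vanishes on the open set $\{h_\e<0\}\setminus K$.

As $\e$ decreases to $0$, the $h_\e$ decrease to a psh function $h\colon M\to[-1,0]$, and $\mu_\e$ converges weakly to $(dd^ch)^n$. Since $K$ is non-pluripolar, $h$ takes the value $-1$. By the maximum principle, $h<0$ on all of $M$. Any compact set is therefore contained in $\{h_\e<0\}$ for small $\e$, and it follows that $(dd^ch)^n$ is carried by $K$.

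Choose $a>0$ with $h<-2a$ on $K_0$. The open sets $\{h_\e<-2a\}$ increase as $\e$ decreases, so they contain $K_0$ for small $\e$. Lemma~\ref{lem:mass}, applied with $\mu=\mathbf 1_K\mu_\e$, gives $\mu_\e(K)\ge a^nm$. As $K$ is compact, we obtain
$$
\int_K(dd^ch)^n\ge\limsup_{\e\to0}\mu_\e(K)\ge a^nm>0.
$$
By Lemma~\ref{lem:bump}(b), $h$ has a bump $v$, and $(dd^ch)^n$ charges $\{v>h\}$. Hence $K\cap\{v>h\}$ is non-pluripolar. This set is disjoint from $P(M)$ by Lemma~\ref{lem:bump}(a), which proves our first assertion.

The sets $\{v>u\}$ in Lemma~\ref{lem:bump}(a) are Borel, and open in the plurifine topology. Any union of plurifine open sets differs from a countable subunion by a pluripolar set \cite[Theorem 2.7]{BT87}. Thus $M\setminus P(M)=G\cup N$ with $G$ Borel and $N$ pluripolar. If $M\setminus G$ were non-pluripolar, it would contain a non-pluripolar compact set $K$, and $K\setminus P(M)\subset N$ would contradict the first assertion. So $M\setminus G$ is pluripolar, and it contains $P(M)$.
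\end{proof}

In dimension two, strict plurisubharmonicity can be made uniform on compact sets if poles are allowed.

\begin{prop}\label{prop:current}
Assume $n=2$. For every open set $B\Subset M$, there is a psh function $\psi\le0$ on $M$, not identically $-\infty$, with $dd^c\psi\ge\om$ on $B$.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the convex set of smooth semipositive $(1,1)$-forms $T$ with compact support in $B$ and $\int T\wedge\om=1$. Fix $T\in\mathcal T$ and set $\mu=T\wedge\om$.

Let $0<\e\le1$. The manifold $(M,\e\om)$ is complete with bounded geometry. By the theorem of Cheng--Yau \cite[Theorem 4.4]{CY80}, the equation
\begin{equation}\label{eq:CY}
\theta^2=e^{\e u}(\e^2\om^2+\mu),\qquad\theta:=\e\om+dd^cu,
\end{equation}
has a unique smooth bounded solution $u=u_\e$ with bounded derivatives of all orders and with $\theta$ uniformly equivalent to $\om$. If $\gamma_j\to\infty$ in $\Gamma$, a subsequence of $u\circ\gamma_j$ converges locally smoothly to a solution of the same kind with $\mu$ replaced by $0$. This solution vanishes by uniqueness. Hence $u$ tends to $0$ at infinity. A positive maximum of $u$ would contradict \eqref{eq:CY}, so $u\le0$.

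We thus have $\theta^2\le\e^2\om^2+\mu$, and Lemma~\ref{lem:mass} gives $\sup_{K_0}u\ge-2m^{-1/2}$. The non-positive $\om$-psh functions satisfying this bound form a relatively compact subset of $L^1_{\mathrm{loc}}(M)$. So there is a constant $A$, independent of $T$ and $\e$, such that
$$
\int_B|u|\,\om^2\le A,\qquad\int_B\theta\wedge\om\le A.
$$

Identify $(2,2)$-forms with their densities. In coordinates in which $\theta$ is the identity matrix at a given point, we have $\theta^2=2$, $T\wedge\theta=\operatorname{tr}T$, $\theta\wedge\om=\operatorname{tr}\om$ and $T\wedge\om\le\operatorname{tr}T\operatorname{tr}\om$. Hence
$$
2\,(T\wedge\theta)(\theta\wedge\om)\ge\theta^2\,(T\wedge\om)\ge e^{\e u}\mu^2 .
$$
The Cauchy--Schwarz inequality now gives
$$
2A\int T\wedge\theta\ge\Bigl(\int e^{\e u/2}\,d\mu\Bigr)^2.
$$
Since $\mu$ has bounded density, $\int|u_\e|\,d\mu$ is bounded independently of $\e$, and the right-hand side tends to $1$ as $\e\to0$. Let $\mathcal U$ be the set of psh functions $\psi\le0$ on $M$ with $\int_B|\psi|\,\om^2\le A$. It is convex and compact in $L^1_{\mathrm{loc}}$. Any limit point of $u_\e$ as $\e\to0$ lies in $\mathcal U$, and satisfies
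\begin{equation}\label{eq:T}
\int T\wedge dd^c\psi\ge\frac1{2A}.
\end{equation}

It remains to find one $\psi\in\mathcal U$ satisfying \eqref{eq:T} for all $T\in\mathcal T$. By compactness, it is enough to treat finitely many forms $T_1,\dots,T_r$. The image of $\mathcal U$ under $\psi\mapsto(\int T_j\wedge dd^c\psi)_j$ is compact and convex in $\mathbb R^r$. If it were disjoint from $[\frac1{2A},\infty)^r$, a separating hyperplane would give a convex combination of the $T_j$ for which \eqref{eq:T} fails for all $\psi\in\mathcal U$. We have just excluded this. So $\psi$ exists, and $2A\psi$ is the required function.
\end{proof}

\section{Proof of Theorems A, B and C}

\subsection{Proof of Theorem A}

Let $\pi\colon M\to X$ be the universal cover. The pull-back of $\f$ has non-zero Monge--Amp\`ere measure, so $P(M)\neq M$ by Lemma~\ref{lem:bump}, and $M$ is non-compact. The set $P(M)$ is invariant under automorphisms, hence equal to $\pi^{-1}(P)$.

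By Lemma~\ref{lem:jets}, $\cH(M)$ generates $1$-jets at some point. A compact K\"ahler manifold with a Galois \'etale cover having this property is projective and of general type \cite[Lemma 2.3]{BD21}. This proves (i). Assertion (ii) is Proposition~\ref{prop:polar}. An entire curve lifts to $M$, and bounded subharmonic functions on $\C$ are constant, so (iii) follows from Lemma~\ref{lem:maps}(a).

Let $Y\not\subset P$ be an irreducible subvariety, and $Z\to Y$ a projective desingularization. The map $Z\to X$ lifts to a map $g\colon\tilde Z\to M$ from the universal cover of $Z$. It is generically an immersion, and its image is not contained in $P(M)$. By Lemma~\ref{lem:maps}(b) and Lemma~\ref{lem:bump}, $Z$ satisfies the hypothesis of the theorem, so it is of general type by (i). If $\pi_1(Z)$ had finite image in $\pi_1(X)$, then $g$ would factor through a compact manifold, contradicting Lemma~\ref{lem:maps}(a). This proves (iv).

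Finally, suppose $P=\emptyset$. Then $X$ is hyperbolic by (iii) and Brody's theorem. By Lemma~\ref{lem:jets}, $\cH(M)$ generates $1$-jets everywhere. The Bergman kernel of $M$ then descends to a smooth metric of positive curvature on $K_X$, which is therefore ample \cite{Kod54}. \qed

\subsection{Proof of Theorem B}

Keep the above notation. Choose open sets $B_0\Subset B\Subset M$ with $\pi(B_0)=X$, and a function $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_0}$. By Lelong's lower bound for areas, there is $a_0>0$ such that $\int_D\chi\om\ge a_0$ for every closed analytic curve $D\subset M$ meeting $B_0$. We may also assume that every curve in $X$ has area at least $a_0$. Proposition~\ref{prop:current} gives a psh function $\psi$ on $M$ with $dd^c\psi\ge\chi\om$.

Let $D\subset M$ be a compact irreducible curve. We have $\mathbf 1_D\,dd^c\psi=\nu_D[D]$, where $\nu_D\ge0$ is the generic Lelong number of $\psi$ along $D$ \cite{Siu74}. We claim that
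\begin{equation}\label{eq:lelong}
-\nu_D\,D^2\ge\int_D\chi\om .
\end{equation}
Let $\ell=\log|s|$, where $s$ is the canonical section of $\mathcal O(D)$ and the metric is chosen so that $\ell=0$ outside a compact set. Then $dd^c\ell=[D]-\alpha$, with $\alpha$ smooth and compactly supported. Choose a smooth convex function $\lambda$, constant on $(-\infty,-1]$ and equal to the identity on $[1,\infty)$. For $t>1$ set
$$
T_t=\alpha+dd^c\lambda(\ell+t)=\bigl(1-\lambda'(\ell+t)\bigr)\alpha+\lambda''(\ell+t)\,d\ell\wedge d^c\ell .
$$
This form is smooth, closed, and supported in the compact set $\{\ell\le1-t\}$. It satisfies $T_t\ge-c\,\om$ with $c$ independent of $t$, and $T_t\to[D]$ as $t\to\infty$. The current $S=dd^c\psi-\nu_D[D]-\chi\om$ is positive and has no mass on $D$. Since $\int dd^c\psi\wedge T_t=0$ and $\int_DT_t=D^2$, we get
$$
-\nu_DD^2-\int\chi\om\wedge T_t=\int S\wedge T_t\ge-c\int_{\{\ell\le1-t\}}S\wedge\om .
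$$
The right-hand side tends to $0$, which proves \eqref{eq:lelong}.

Now let $C\subset X$ be an irreducible curve with $k=k(C)<\infty$, and put $d=\int_C\om\ge a_0$. Each irreducible component $D$ of $\pi^{-1}(C)$ is compact, and has degree $k$ over $C$. By adjunction,
$$
-D^2=K_M\cdot D+2-2p_a(D)\le k\,K_X\cdot C+2\le c_1kd,
$$
where $c_1>0$ depends only on $(X,\om)$ and $a_0$. If $D$ meets $B_0$, then \eqref{eq:lelong} gives $\nu_D\ge a_0/(c_1kd)$. Since $\pi(B_0)=X$, the components meeting $B_0$ satisfy $\sum_D\int_D\chi\om\ge d$. Summing over these components, we obtain
$$
\sum_D\nu_D\int_D\chi\om\ge\frac{a_0}{c_1\,k(C)} .
$$
The degree $d$ has cancelled. Distinct curves $C$ have distinct components $D$, and $dd^c\psi\ge\sum\nu_D[D]$ for any finite set of distinct irreducible curves. Therefore
$$
\frac{a_0}{c_1}\sum_C\frac1{k(C)}\le\int_M\chi\om\wedge dd^c\psi<\infty .
$$
A rational curve has $k(C)=1$, so there are finitely many of them. \qed

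\subsection{Proof of Theorem C}

Write $M=\tilde X$, and let $\Gamma$ be the Galois group, which is infinite. Fix a Hermitian form $\om$ on $X$.

Let $x\in M$. The common zero set of a family of holomorphic functions is locally defined by finitely many of them. So there is a holomorphic map $F\colon M\to\C^N$ with $|F|\le\frac12$ such that $x$ is an isolated point of $F^{-1}(0)$. Choose a closed coordinate ball $\{|z|\le1\}$ centered at $x$ that contains no other zero of $F$. For small $s>0$, the function $s(1+|z|^2)$ is larger than $|F|^2$ near $x$, and smaller near the unit sphere. A regularized maximum of the two gives $b\in C_c^\infty(M)$ such that $|F|^2+b$ is psh on $M$ and strictly psh near $x$.

By compactness of $X$, we find finitely many such pairs $(F_i,b_i)$, with a common $N$, open sets $V_i\Subset M$ whose images cover $X$, and $\delta>0$ such that $dd^c(|F_i|^2+b_i)\ge\delta\om$ on $V_i$. Choose $\chi_i\in C_c^\infty(M)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $V_i\cup\supp b_i$. Let $(F_\alpha,b_\alpha,\chi_\alpha)$ be the family of all $\Gamma$-translates of these triples. Then
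\begin{equation}\label{eq:sum}
\sum_\alpha\bigl(\chi_\alpha^2\,dd^c|F_\alpha|^2+dd^cb_\alpha\bigr)\ge\delta\om,
\end{equation}
because each term is semipositive, and at each point one of them is at least $\delta\om$. There is an integer $r$ such that each point lies in at most $r$ of the sets $\supp\chi_\alpha$. By the Cauchy--Schwarz inequality, there is also $c_0>0$ such that
\begin{equation}\label{eq:CS}
dd^c(\chi_\alpha^2|g|^2)\ge\tfrac12\chi_\alpha^2\,dd^c|g|^2-c_0|g|^2\om
\end{equation}
for all $\alpha$ and all holomorphic maps $g\colon M\to\C^N$. Fix $\eta\in(0,1)$ with $4c_0r\eta^2\le\delta/2$.

\begin{claim}
For every non-empty open set $U\Subset M$ and every $c\in(0,1)$, there is a continuous psh function $w\colon M\to[-1,0]$ with $w=-1$ on $U$ and $w\ge-2c$ outside a compact set.
\end{claim}

Set $\tau=\eta^{1/c}$. Let $\mathcal B$ be the set of holomorphic maps $g\colon M\to\C^N$ with $|g|\le1$ on $M$ and $|g|\le\tau$ on $U$. Put
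$$
q=\sup_{g\in\mathcal B}\frac{\log|g|}{|\log\tau|},\qquad E=\{q<-c\}.
$$
The family $\mathcal B$ is equicontinuous, and contains the constant maps of norm $\tau$. So $q$ is continuous and psh, with $-1\le q\le0$ and $q=-1$ on $U$. Every $g\in\mathcal B$ satisfies $|g|\le\eta$ on the open set $E$.

By Montel's theorem, there is a finite subset $\mathcal N$ of $\{F_\alpha\}$ such that each $F_\alpha$ is within $\tau$ of some $G_\alpha\in\mathcal N$, uniformly on $U$. Then $g_\alpha=F_\alpha-G_\alpha$ belongs to $\mathcal B$, so $|g_\alpha|\le\eta$ on $E$. Consider the smooth bounded function
$$
\Phi=2r\sum_{G\in\mathcal N}|G|^2+\sum_\alpha\bigl(4\chi_\alpha^2|g_\alpha|^2+b_\alpha\bigr).
$$
We have $dd^c|F_\alpha|^2\le2\,dd^c|G_\alpha|^2+2\,dd^c|g_\alpha|^2$. Together with \eqref{eq:CS}, this gives on $E$
$$
\chi_\alpha^2\,dd^c|F_\alpha|^2\le2\,dd^c|G_\alpha|^2+4\,dd^c(\chi_\alpha^2|g_\alpha|^2)+4c_0\eta^2\om .
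$$
At a given point of $E$, we sum this inequality over the at most $r$ indices $\alpha$ for which the point lies in $\supp\chi_\alpha$. By \eqref{eq:sum}, we obtain
$$
dd^c\Phi\ge(\delta-4c_0r\eta^2)\,\om\ge\tfrac\delta2\,\om\quad\text{on }E.
$$
After subtracting a constant, we may assume $\Phi<0$.

Choose $\e>0$ with $2\e\sup|\Phi|\le c\delta$, and let $\kappa$ be given by Lemma~\ref{lem:cutoff} for $U$ and $\e$. The function
$$
q'=\kappa+\frac{2\e}\delta\Phi-c
$$
is psh on $E$. It satisfies $q'<-c$ on $M$, $q'<-1$ on $U$, and $q'\ge-2c$ outside $\supp\kappa$. Set $w=\max(q,q')$. This function is psh on $E$, and equals $q$ near $M\setminus E$. It is thus psh on $M$, and the claim follows.

\medskip

Apply the claim to an increasing exhaustion $(U_j)$ of $M$ and a sequence $c_j\to0$, to get functions $w_j$. On $U_j$ we have $w_k=-1$ for all $k\ge j$. So $w=\sup_jw_j$ is locally a finite maximum, hence continuous and psh. It is non-positive, equals $-1$ on $U_1$, and tends to $0$ at infinity. By the maximum principle, $w<0$.

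If the $\e_\alpha>0$ are summable, then $\f=\sum_\alpha\e_\alpha(|F_\alpha|^2+b_\alpha)$ is bounded, smooth and strictly psh on $M$. Therefore $\f-\log(-w)$ is a continuous strictly psh exhaustion function, and $M$ is Stein by Narasimhan's theorem \cite{Nar62}. \qed

\begin{rmk}
A Stein manifold is complete K\"ahler, so Lemma~\ref{lem:jets} and \cite{Kod54} show that $K_X$ is ample in the setting of Theorem C. This gives a short proof that compact $C$-hyperbolic manifolds are projective, a question of Kobayashi that is answered in \cite{QT26} by other methods.
\end{rmk}

\section{Examples}

We end with a few examples that delimit the hypothesis and the conclusion of Theorem A.

\subsubsection*{Products with an elliptic curve}
Let $Y$ be a compact free quotient of a bounded domain in $\C^{n-1}$, and let $X$ be the product of $Y$ with an elliptic curve. The universal cover of $X$ carries a bounded psh function $\f$ with $(dd^c\f)^{n-1}\neq0$. However, $X$ is not of general type, and it is covered by entire curves. So the exponent $n$ in Theorem A cannot be lowered.

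\subsubsection*{Blow-ups}
Let $X$ be the blow-up at one point of a compact free quotient of a bounded domain in $\C^n$, with $n\ge2$. The pull-back of $|z|^2$ is strictly psh away from the preimage of the exceptional divisor, and this divisor is covered by rational curves. Thus $P$ is exactly the exceptional divisor, and the bound $2n-2$ on its Hausdorff dimension is attained.

\subsubsection*{Functions with poles}
Suppose that a cover of $X$ carries a psh function $\psi$ that is bounded above, and strictly psh on some open set, where it may have a dense set of poles. For large $t$, the function $\max(\psi,-t)$ is finely strict at the points of this open set where $\psi>-t$. Hence Theorem A applies, although the truncation need not be strictly psh on any open set. By Proposition~\ref{prop:current}, every surface satisfying the hypothesis of Theorem A carries such a function $\psi$ on its universal cover. We do not know of a compact manifold that satisfies this hypothesis but not that of \cite[Theorem B]{BD21}.

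\end{document}
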